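\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The even horospherical Minkowski problem]{A short existence proof for the even horospherical $p$-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Chen proved that the horospherical $p$-Minkowski problem in $\mathbb H^{n+1}$ has a smooth, even, uniformly $h$-convex solution, with no normalizing factor, for $-n\le p<n$ and all smooth positive even data. The known proofs depend on the classification of solutions with constant data. We give a short proof that needs no classification theorem. We deform the equation to one whose uniqueness is immediate from the maximum principle and the arithmetic--geometric mean inequality. The same proof covers every $p<n$.
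\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$, and let $g$ and $D$ be the metric and connection of the unit sphere $\Sn$. For a positive function $\ph$ on $\Sn$ put
\[
A[\ph]=D^2\ph+\frac{\ph^2-|D\ph|^2-1}{2\ph}\,g .
\]
We call $\ph$ \emph{even} if $\ph(-x)=\ph(x)$, and \emph{uniformly $h$-convex} if $\ph>0$ and $A[\ph]>0$. The latter says that $\log\ph$ is the horospherical support function of a uniformly $h$-convex domain in $\mathbb H^{n+1}$; see \cite[\S5]{ACW} and \cite[\S2]{LX}. The horospherical $p$-Minkowski problem of Li and Xu \cite{LX} asks for a uniformly $h$-convex solution of
\begin{equation}\label{MP}
\ph^{-p}\det A[\ph]=f .
\end{equation}
We prove the following.

\begin{theorem}\label{main}
Let $\psi:\Sn\times(0,\infty)\to(0,\infty)$ be smooth and even in its first variable. Suppose that, for some $R>1$,
\begin{equation}\label{barrier}
\psi(x,R)<\frac{R^2-1}{2R}\qquad\text{for all }x\in\Sn .
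\end{equation}
Then $(\det A[\ph])^{1/n}=\psi(x,\ph)$ has a smooth, even, uniformly $h$-convex solution.
\end{theorem}

\begin{corollary}\label{cor}
If $p<n$, then \eqref{MP} has a smooth, even, uniformly $h$-convex solution for every smooth, positive, even $f$. If $p\ge n$, the same holds provided that
\[
\max f<\gamma_p:=\sup_{R>1}R^{-p}\Big(\frac{R^2-1}{2R}\Big)^n .
\]
\end{corollary}

\begin{proof}
Take $\psi(x,s)=(f(x)s^p)^{1/n}$. Condition \eqref{barrier} holds for some $R$ exactly when $\max f<\gamma_p$, and this supremum is infinite for $p<n$.
\end{proof}

\subsection*{Previous results}
For even $f$ and all real $p$, Li and Xu \cite[Theorem 7.2]{LX} solved \eqref{MP} up to an unknown constant factor, using a curvature flow. Chen \cite{Chen} removed the factor for $-n\le p<n$; this case of Corollary~\ref{cor} is the main theorem of \cite{Chen}. Hu, Li and Xu \cite[Theorems 1.3 and 1.4]{HLX} reproved it. They added the case $p\ge n$, $\max f<\gamma_p$, and the case $n=1$, $-7\le p<-1$.

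Both \cite{Chen} and \cite{HLX} use Y.\,Y.~Li's degree for fully nonlinear operators \cite{Li}. To compute the degree they need to know all even solutions of \eqref{MP} with constant $f$. This is a separate rigidity theorem, due to Li and Xu \cite[Theorem 8.1]{LX} for $p\ge-n$, and to Li and Wan \cite{LW} for $n=1$, $-7\le p<-1$. Already for $n=1$, the first uses a Heintze--Karcher type inequality and the second a detailed study of a period function.

\subsection*{What is new}
Our contribution is the homotopy \eqref{Et} below, which deforms the tensor $A$ as well as the data. It simplifies the proof in three ways.
\begin{itemize}
\item The rigidity theorem and the count of eigenvalues are replaced by the few lines of Step~1.
\item No estimate keeping $\ph$ away from $1$ is needed, and no hyperbolic geometry is used. The $C^0$ and $C^1$ bounds follow from one integration along a half circle and one evaluation at a maximum point.
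\item There are no cases in $p$. The size of the data enters only through \eqref{barrier}.
\end{itemize}
The argument is still topological, but in place of the theory of \cite{Li} it uses only a classical parity lemma, which we prove. I have not found Theorem~\ref{main}, or the range $p<-n$ of Corollary~\ref{cor} ($p<-7$ if $n=1$), in the literature.

Several ideas are borrowed. Starting a homotopy at a nonlocal equation is a device from the $\sigma_k$-Yamabe problem; see Gursky and Viaclovsky \cite{GV}. A gradient bound for even $h$-convex functions is in \cite[Lemma 7.3]{LX}, and the use of $\sqrt\ph$ along geodesics appears in \cite{V} and, for $n=1$, in \cite{LW}. Step~3 is the usual Laplacian estimate, as in \cite{Chen}. No result of these papers is assumed.

\subsection*{Standard tools}
We use the implicit function theorem, Sard's theorem in finite dimensions, the fact that a compact $1$-manifold has an even number of boundary points \cite{Milnor}, and two textbook facts about elliptic equations on $\Sn$. Fix $\alpha\in(0,1)$.
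\begin{itemize}
\item[(L)] If $a^{ij}\in C^\alpha$ is positive definite, then $\eta\mapsto a^{ij}\eta_{ij}-\eta$ is an isomorphism $C^{2,\alpha}\to C^\alpha$ (Schauder theory, \cite[Chapter 6]{GT}).
\item[(R)] Let $G(x,\ph,D\ph,D^2\ph)$ be smooth and elliptic on an open set of $2$-jets, and concave in $D^2\ph$. Then $C^{2,\alpha}$ solutions of $G=0$ are smooth. Solutions whose $2$-jets stay in a fixed compact subset are bounded in $C^3$, uniformly when $G$ depends smoothly on parameters in a compact set (Evans--Krylov and Schauder estimates, \cite[Theorem 17.14, Lemma 17.16, Chapter 6]{GT}).
\end{itemize}

\section{Proof of Theorem \ref{main}}

Fix a point $o\in\Sn$. For $0\le t\le1$ put
\[
A_t[\ph]=D^2\ph+\frac{\ph^2-|D\ph|^2-t}{2\ph}\,g,
\]
and consider the equation
\begin{equation}\label{Et}
(\det A_t[\ph])^{1/n}=t\,\psi(x,\ph)+(1-t)\,\frac{\ph}{2\ph(o)} .
\end{equation}
At $t=1$ this is the equation we want to solve. Let $X$ and $Y$ be the spaces of even functions in $C^{2,\alpha}(\Sn)$ and $C^\alpha(\Sn)$, respectively. The set
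\[
U=\{(t,\ph)\in[0,1]\times X:\ 0<\min\ph<R,\ \ A_t[\ph]>0\}
\]
is open in $[0,1]\times X$. Let $F:U\to Y$ be the left side of \eqref{Et} minus the right side, and let $Z=F^{-1}(0)$.

The map $F$ is smooth. Its derivative $\partial_\ph F$ sends $\eta$ to $a^{ij}\eta_{ij}$ plus terms linear in $D\eta$, $\eta$ and $\eta(o)$, where $a^{ij}$ is positive definite and invariant under $x\mapsto-x$. The isomorphism in (L) therefore restricts to an isomorphism $X\to Y$, which differs from $\partial_\ph F$ by a compact operator. So $\partial_\ph F$ is Fredholm of index $0$.

Regarding the numbers $t$ and $\ph(o)$ as parameters, we may apply (R) to \eqref{Et}. In particular, $\ph$ is smooth whenever $(t,\ph)\in Z$. We also note that if $A_t[\ph]>0$, then
\begin{equation}\label{ext}
(\det A_t[\ph])^{1/n}\le\frac{\ph^2-t}{2\ph}\quad\text{at a maximum of $\ph$, and $\ge$ holds at a minimum.}
\end{equation}

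\subsection*{Step 1. At $t=0$ the only solution is $\ph\equiv1$, and it is nondegenerate}
Clearly $(0,1)\in Z$. Let $(0,\ph)\in Z$. By \eqref{Et} and \eqref{ext}, a maximum point gives $\ph(o)\ge1$ and a minimum point gives $\ph(o)\le1$. So $\ph(o)=1$, and the arithmetic--geometric mean inequality yields
\[
\frac\ph2=(\det A_0[\ph])^{1/n}\le\frac1n\tr A_0[\ph]\le\frac1n\Delta\ph+\frac\ph2 .
\]
Thus $\ph$ is subharmonic on $\Sn$, so it is constant and equal to $1$.

The linearization at this solution is
\[
\partial_\ph F(0,1)\,\eta=\tfrac1n\Delta\eta+\tfrac12\eta(o).
\]
If this vanishes, integration over $\Sn$ gives $\eta(o)=0$. Then $\eta$ is harmonic, so $\eta=0$. As the index is $0$, $\partial_\ph F(0,1)$ is invertible.

\subsection*{Step 2. Bounds for $\ph$ and $D\ph$}
Let $(t,\ph)\in Z$. Restrict $\ph$ to any unit speed great circle $c(s)$ and put $w=\sqrt\ph$. Then
\[
0<A_t[\ph](c',c')\le\ph''+\frac{\ph^2-(\ph')^2}{2\ph}=2w\Big(w''+\frac w4\Big).
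\]
Hence
\[
0<\int_0^\pi\Big(w''+\frac w4\Big)\cos\frac s2\,ds
=\Big[w'\cos\frac s2+\frac w2\sin\frac s2\Big]_0^\pi=\frac{w(\pi)}2-w'(0).
\]
By evenness $w(\pi)=w(0)$, so $\ph'(0)<\ph(0)$. Since $c$ was arbitrary, $|D\log\ph|<1$ everywhere. In particular, $\max\ph\le e^\pi\min\ph$.

Let $m=\max\ph$. Since $m\ge\ph(o)$, \eqref{Et} and \eqref{ext} give $(m^2-t)/(2m)\ge(1-t)/2$. This says $(m-1)(m+t)\ge0$, so $m\ge1$. As $\min\ph<R$, we obtain
\begin{equation}\label{C1}
e^{-\pi}\le\ph\le e^\pi R,\qquad |D\ph|\le\ph .
\end{equation}

\subsection*{Step 3. Bounds for $D^2\ph$}
Let $(t,\ph)\in Z$. Below, $C$ denotes positive constants depending only on $n$, $\psi$ and $R$. Write $A=A_t[\ph]=D^2\ph+bg$, and let $h$ be the right side of \eqref{Et}, viewed as a function on $\Sn$. By \eqref{C1},
\[
|b|\le C,\qquad C^{-1}\le h\le C,\qquad|\Delta\log h|\le C(1+|D^2\ph|).
\]
Work at a maximum point of $\Delta\ph$, where $D\Delta\ph=0$ and $D^2\Delta\ph\le0$, and put $N=|D^2\ph|$. The Ricci and Bochner identities on $\Sn$ give
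\begin{align*}
\Delta D^2\ph&=D^2\Delta\ph+2nD^2\ph-2(\Delta\ph)g\le CNg,\\
\tfrac12\Delta|D\ph|^2&=N^2+\langle D\ph,D\Delta\ph\rangle+(n-1)|D\ph|^2\ge N^2 .
\end{align*}
By the second line and \eqref{C1},
\begin{align*}
\Delta b&=-\frac{\Delta|D\ph|^2}{2\ph}-\big\langle D|D\ph|^2,D(\ph^{-1})\big\rangle
-\frac{|D\ph|^2+t}2\,\Delta(\ph^{-1})+\frac{\Delta\ph}2\\
&\le-\frac{N^2}{\ph}+C(1+N).
\end{align*}
Thus $\Delta A\le-Qg$, where $Q=N^2/\ph-C(1+N)$. Since $\log\det$ is concave,
\[
-C(1+N)\le n\Delta\log h=\Delta\log\det A\le\tr(A^{-1}\Delta A)\le-Q\tr A^{-1}.
\]
But $\tr A^{-1}\ge n/h\ge C^{-1}$. So $Q\le C(1+N)$, which forces $N\le C$.

It follows that $\Delta\ph\le C$, and hence $\tr A\le C$, on all of $\Sn$. Together with $A>0$ and $\det A=h^n\ge C^{-1}$, this gives
\begin{equation}\label{C2}
C^{-1}g\le A_t[\ph]\le Cg .
\end{equation}

\subsection*{Step 4. The set $Z$ is compact}
By \eqref{C1}, \eqref{C2} and (R), $Z$ is bounded in $[0,1]\times C^3$. So every sequence in $Z$ has a subsequence converging in $[0,1]\times X$. The limit $(t,\ph)$ satisfies \eqref{Et}, \eqref{C1}, \eqref{C2} and $\min\ph\le R$. It lies in $Z$ unless $\min\ph=R$. In that case $\ph(o)\ge R$, and at a minimum point $x$, \eqref{ext} and \eqref{Et} give
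\[
t\,\frac{R^2-1}{2R}+(1-t)\frac R2=\frac{R^2-t}{2R}\le t\,\psi(x,R)+(1-t)\frac12 .
\]
This is impossible by \eqref{barrier} and $R>1$. So $Z$ is compact.

\subsection*{Step 5. Parity}
By Steps 1 and 4, the following lemma applies to $F$. It gives a point $(1,\ph)\in Z$, and this $\ph$ is the smooth, even, uniformly $h$-convex solution claimed in Theorem~\ref{main}. The lemma is a form of Smale's mod $2$ principle \cite{Smale}; we prove it by reduction to finite dimensions.

\begin{lemma}
Let $X,Y$ be Banach spaces, let $U$ be open in $[0,1]\times X$, and let $F:U\to Y$ be smooth, with $\partial_\ph F$ everywhere Fredholm of index $0$. Suppose that $Z=F^{-1}(0)$ is compact, that it has exactly one point $(0,\ph_0)$ with $t=0$, and that $\partial_\ph F(0,\ph_0)$ is invertible. Then $Z$ has a point with $t=1$.
\end{lemma}

\begin{proof}
Suppose not. Shrinking $U$ around $Z$, we may assume that $U$ misses $\{t=1\}$. By the inverse function theorem, we may also assume that $F$ maps $U\cap\{t=0\}$ diffeomorphically onto a neighbourhood of $0$.

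At each point of $Z$ there is a finite-dimensional subspace $E\subset Y$ with $E+\im\partial_\ph F=Y$, and this equality persists at nearby points. Since $Z$ is compact, we can add finitely many such subspaces and shrink $U$ again so that one $E$ works on all of $U$. By the implicit function theorem and the index assumption, $M=F^{-1}(E)$ is a smooth manifold of dimension $\dim E+1$, with boundary $M\cap\{t=0\}$. The map $F$ sends this boundary diffeomorphically onto a neighbourhood of $0$ in $E$.

Let $V$ be a relatively compact open neighbourhood of $Z$ in $M$. Then $F$ is bounded away from $0$ on the compact set $\overline V\setminus V$. By Sard's theorem, $F:V\to E$ has regular values $y$ arbitrarily close to $0$. For such a $y$ small enough, $V\cap F^{-1}(y)$ is a compact $1$-manifold with exactly one boundary point. This is impossible.
\end{proof}

\end{document}
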